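\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FH}{{\rm (FH)\ }}
\newcommand{\nw}[1]{\|#1\|_w}
\newcommand{\nop}[1]{\|#1\|_{w\to w}}
\newcommand{\IL}{I_\Lambda}
\newcommand{\ILc}{I_{\Lambda^c}}
\newcommand{\PiL}{\Pi_\Lambda}

\begin{document}

\title{How to Audit a Dirty Floor: \\[2mm]
       A Short Proof of the Cleaning Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be a nonnegative matrix on a countable set, with a strictly
positive subinvariant vector $w$, and let $\beta_h=I_{1-h}+I_h\alpha$ be the
associated ``cleaning operators''. Suppose that the $[0,1]$-valued functions
$h_1,h_2,\ldots$ vanish outside a set $\Lambda$ and have infinite sum at each
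point of $\Lambda$. De la Rue, Fern\'andez and Sokal proved that
$c\beta_{h_1}\cdots\beta_{h_n}$ converges in $l^1(w)$ to the balayage $c\PiL$
for every nonnegative $c\in l^1(w)$ such that
$\nw{c(\IL\alpha\IL)^k}\to0$. We prove this in about a page, from one
bookkeeping identity and monotone convergence. The argument shows that the
error always tends to $\lim_k\nw{c(\IL\alpha\IL)^k}$, so that the condition
on $c$ is also necessary. A few more lines give the operator-norm version of
the theorem, with an explicit bound.
\end{abstract}

\noindent
{\bf MSC 2020 codes:} 60J45 (Primary); 15B48, 31C20, 60J10, 82B20 (Secondary).

\section{Introduction}\label{sec1}

Let $\alpha$ be a nonnegative matrix indexed by a finite or countably infinite
set $X$. For $h\colon X\to[0,1]$, form a matrix $\beta_h$ by mixing row $x$ of
the identity with row $x$ of $\alpha$ in the proportions $1-h(x)$ and $h(x)$.
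What happens to a nonnegative row vector $c$ under a long product
$\beta_{h_1}\cdots\beta_{h_n}$?

It helps to picture $c(x)$ as the dirt lying at site $x$ of a floor. The
operator $\beta_h$ is then one stroke of a broom: it lifts a fraction $h(x)$ of
the dirt at each site $x$, and for each unit lifted from $x$ it drops
$\alpha_{xy}$ units at $y$. Such products occur in the standard proof of the
Dobrushin uniqueness theorem \cite{Dobrushin,Follmer,Simon}, for which
Aizenman devised the cleaning metaphor (see \cite{dFS,Simon}).

The main result of de la Rue, Fern\'andez and Sokal
\cite[Theorem~3.21]{dFS} says that the order and strength of the strokes are
irrelevant in the long run. Under the hypotheses recalled in
Section~\ref{sec2}, if we sweep only in a region $\Lambda$ and spend an infinite
total effort at each of its sites, then the dirt converges in norm to its
balayage onto the complement of $\Lambda$.

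Two proofs are given in \cite{dFS}, and we know of no later one. The shorter
rests on more than a dozen preliminary statements. Dual operators and an
intertwining relation lead to monotonicity and collapse inequalities. These
reduce the problem to the powers of a single cleaning operator, which are
handled by a binomial estimate and a truncation to finite subsets of $\Lambda$.
The other proof develops an ordered convolution algebra on the tree of finite
paths.

Here we follow a single increasing quantity, the {\em odometer}, which records
the total dirt lifted so far from each site. Its limit does not depend on how
one sweeps. The dirt outside $\Lambda$ is an increasing function of the
odometer, and the weight of the dirt inside $\Lambda$ is a decreasing function
of it. The theorem therefore follows by monotone convergence.

The odometer is a borrowed tool. Levine and Peres \cite[Section~3]{LP} use it to
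prove the abelian property of the divisible sandpile; see also
\cite[Section~2]{LMPU}, where partial topplings and infinite odometers are
allowed. The same quantity is the ``history vector'' of certain PageRank
algorithms \cite{APC,HMB,HHM}. In particular, our identity \eqref{balance}
appears, for single-site strokes, in the proof of \cite[Theorem~1]{HHM}. The
closest precedent for Lemma~\ref{lem.odometer} is the argument of Hong, Mathieu
and Burnside \cite[Section~3.3]{HMB}, which treats single-site strokes and
finite matrices of spectral radius less than $1$. These arguments give
convergence site by site. On an infinite floor this is not enough, because
dirt can drift off to infinity and the odometer can have infinite norm
(Example~\ref{ex.shift}). Our contribution is to observe that the odometer
argument works for every nonnegative matrix, and that combining it with the
telescoping sum behind the classical Riesz decomposition \cite{KSK,Revuz}
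yields convergence in norm.

Section~\ref{sec2} fixes the notation and states the results.
Section~\ref{sec3} contains the whole proof of the main theorem.
Section~\ref{sec4} derives the operator-norm version, and Section~\ref{sec5}
collects an example and some remarks. No result from the papers just cited is
used in the proofs.

\section{Basic set-up}\label{sec2}

Dirt vectors are rows and weight vectors are columns. Inequalities and
increasing limits ($\uparrow$) are meant entrywise. The matrix $\alpha\ge0$ has
finite entries, but nonnegative vectors and matrices built from it may have
entries $+\infty$, with $0\cdot\infty=0$. Their products are then always
defined, and obey the associative and distributive laws. We shall subtract only
finite quantities. By {\em monotone convergence}\/ we mean the fact that
$0\le a_n\uparrow a$ implies $a_nM\uparrow aM$ for every nonnegative matrix or
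column vector $M$.

\subsection{Definition of operators}

We keep the notation of \cite{dFS}. Fix $\Lambda\subseteq X$, with complement
$\Lambda^c$ and indicator function $\chi_\Lambda$. Let $I_f$ be the diagonal
matrix with entries $f(x)$, and write $\IL$ for $I_{\chi_\Lambda}$. The
{\em cleaning operators}\/ and the {\em balayage operator}\/ are
\begin{equation}
  \beta_h := I_{1-h}+I_h\alpha \quad (0\le h\le1),
  \qquad\quad
  \PiL := \sum_{k=0}^\infty(\IL\alpha)^k\ILc .
\end{equation}
We abbreviate $A:=\IL\alpha\IL$. Let us call a sequence of functions
$(h_n)_{n\ge1}$ {\em thorough on $\Lambda$}\/ if
\begin{equation}\label{thorough}
  0\le h_n\le\chi_\Lambda \ \text{ for all } n,
  \qquad\quad
  \sum_{n=1}^\infty h_n(x)=\infty \ \text{ for all } x\in\Lambda .
\end{equation}

\subsection{The fundamental hypothesis}

As in \cite{dFS}, the label (FH) indicates that a statement assumes the
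following:
\begin{quote}
{\bf Fundamental Hypothesis.}
We are given a weight $w\colon X\to(0,\infty)$ satisfying $\alpha w\le w$.
\end{quote}
The space $l^1(w)$ consists of the row vectors for which
$\nw{c}:=\sum_x|c(x)|\,w(x)$ is finite. For $c\ge0$ this norm is simply $cw$.
For a matrix $M$, we let $\nop{M}$ be the supremum of $\nw{cM}/\nw{c}$ over the
nonzero vectors $c$ of finite support.

\subsection{Main results}

\begin{theorem}[Dust-dependent cleaning]\label{thm.main}
\FH
Let $(h_n)$ be thorough on $\Lambda$, and let $c\in l^1(w)$ be nonnegative.
Then the following two limits exist and are equal:
\begin{equation}\label{eq.main}
  \lim_{n\to\infty}\nw{c(\beta_{h_1}\cdots\beta_{h_n}-\PiL)}
  \;=\;
  \lim_{k\to\infty}\nw{c(\IL\alpha\IL)^k}\,.
\end{equation}
\end{theorem}

\noindent
The main theorem of \cite{dFS} (Theorem~2.2 = Theorem~3.21 there) is the case
in which the right-hand side is zero. The next statement contains its
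operator-norm companion \cite[Theorem~3.19(i)]{dFS}.

\begin{theorem}[Uniform cleaning]\label{thm.uniform}
\FH
Let $(h_n)$ be thorough on $\Lambda$. Let $k\ge1$ and $t>0$, and suppose that
the integers $0=n_0<n_1<\cdots<n_k$ satisfy
\begin{equation}\label{blocks}
  \sum_{i=n_{j-1}+1}^{n_j}h_i\;\ge\;t\chi_\Lambda
  \qquad (j=1,\ldots,k).
\end{equation}
Then, for all $n\ge n_k$,
\begin{equation}\label{eq.uniform}
  \nop{\beta_{h_1}\cdots\beta_{h_n}-\PiL}\;\le\;2\nop{A^k}+\frac{2k}{1+t}\,.
\end{equation}
In particular, if $\sum_i h_i$ diverges uniformly on $\Lambda$ and
$\nop{A^k}\to0$, then $\beta_{h_1}\cdots\beta_{h_n}\to\PiL$ in operator norm.
\end{theorem}

\section{Odometer approach to balayage}\label{sec3}

\subsection{Convergence of the odometer}\label{sec3.1}

Fix a vector $c\ge0$ and a sequence $(h_n)$ that is thorough on $\Lambda$. Put
\[
  c_n:=c\beta_{h_1}\cdots\beta_{h_n},\qquad
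  d_n:=c_{n-1}I_{h_n},\qquad
  u_n:=d_1+\cdots+d_n,
\]
with $c_0=c$ and $u_0=0$. Thus $d_n$ is the dirt lifted by the $n$th stroke,
and $u_n$ is the odometer. It vanishes outside $\Lambda$ and increases to a
limit $u$, whose entries may be infinite. The definition of $\beta_{h_n}$ gives
$c_n+d_n=c_{n-1}+d_n\alpha$, and hence, by induction,
\begin{equation}\label{balance}
  c_n+u_n\;=\;c+u_n\alpha .
\end{equation}
In words, what is present plus what has left equals what was there at the start
plus what has arrived.

We shall compare $u_n$ with the partial sums
\begin{equation}\label{def.g}
  g_n:=\sum_{k=0}^{n-1}c(\IL\alpha)^k\IL=\sum_{k=0}^{n-1}c\IL A^k ,
\end{equation}
which satisfy $g_0=0$ and $g_{n+1}=(c+g_n\alpha)\IL$. Call their increasing
limit $g$.

\begin{lemma}[Limit of the odometer]\label{lem.odometer}
We have $u_n\le g_n\le u$ for all $n$. Consequently $u_n\uparrow g$.
\end{lemma}

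\begin{proof}
In view of the recursion for $g_n$, both inequalities follow by induction once
we know that
\begin{equation}\label{subsuper}
  u_{n+1}\le(c+u_n\alpha)\IL
  \qquad\text{and}\qquad
  (c+u\alpha)\IL\le u .
\end{equation}
The first of these follows from $u_{n+1}\le(u_n+c_n)\IL$ and \eqref{balance}.
The second needs checking only at sites $x\in\Lambda$ where
$u(x)=\sum_n h_n(x)\,c_{n-1}(x)$ is finite. At such a site
$\liminf_n c_n(x)=0$, because $\sum_n h_n(x)=\infty$. Taking the lower limit in
\eqref{balance}, with monotone convergence on the right, we get
$u(x)=(c+u\alpha)(x)$.
\end{proof}

\subsection{Convergence of cleaning operators to $\PiL$}\label{sec3.2}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Since $\beta_hw\le w$, the norms $\nw{c_n}$ are nonincreasing. In particular,
$c_n$, $d_n$ and $u_n$ all lie in $l^1(w)$. We treat $\Lambda^c$ and $\Lambda$
in turn.

\smallskip
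{\em Outside $\Lambda$.}\/ By \eqref{balance}, Lemma~\ref{lem.odometer} and
\eqref{def.g},
\[
  c_n\ILc\;=\;(c+u_n\alpha)\ILc\;\uparrow\;(c+g\alpha)\ILc\;=\;c\PiL .
\]
Monotone convergence gives $\nw{c_n\ILc}\uparrow\nw{c\PiL}$, and this limit is
at most $\nw{c}<\infty$. Since $c\PiL$ vanishes on $\Lambda$, we have
\begin{equation}\label{split}
  \nw{c_n-c\PiL}\;=\;\nw{c_n\IL}+\bigl(\nw{c\PiL}-\nw{c_n\ILc}\bigr),
\end{equation}
where the term in parentheses tends to zero.

\smallskip
{\em Inside $\Lambda$.}\/ Let $q:=w-Aw\ge0$. (For $x\in\Lambda$, this is the
weight that $\Lambda$ loses when a unit of dirt is lifted from $x$.)
Multiplying \eqref{balance} on the right by $\IL w$, and using $u_n=u_n\IL$,
we obtain
\begin{equation}\label{loss.u}
  \nw{c_n\IL}\;=\;\nw{c\IL}-u_nq .
\end{equation}
Multiplying \eqref{def.g} by $q$ produces a telescoping sum, so that for $n\ge1$
\begin{equation}\label{loss.g}
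  \nw{cA^n}\;=\;\nw{c\IL}-g_nq .
\end{equation}
By Lemma~\ref{lem.odometer} and monotone convergence, $u_nq$ and $g_nq$ both
increase to $gq$. Hence $\nw{c_n\IL}$ and $\nw{cA^n}$ converge to the same
limit. Together with \eqref{split}, this proves \eqref{eq.main}.
\end{proof}

\section{Uniform (operator-norm) version}\label{sec4}

We keep the notation of Section~\ref{sec3}. The only extra ingredient is a
finite-time form of the second inequality in \eqref{subsuper}.

\begin{lemma}[One block of strokes]\label{lem.block}
Suppose that $h_{m+1}+\cdots+h_n\ge t\chi_\Lambda$ with $t>0$, and put
$\theta:=t/(1+t)$. Then $u_n\ge\theta\,(c+u_m\alpha)\IL$.
\end{lemma}

\begin{proof}
Let $D:=d_{m+1}+\cdots+d_n$. Since $c_{j-1}\le c_j+d_j$ for every $j$, we have
$c_m\le c_{i-1}+D$ for $m<i\le n$. Evaluate this at $x\in\Lambda$, multiply by
$h_i(x)$ and sum over $i$. With $H:=h_{m+1}(x)+\cdots+h_n(x)\ge t$, the result is
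\[
  H\,c_m(x)\;\le\;(1+H)\,D(x).
\]
Thus $D\ge\theta c_m\IL$, and $u_n=u_m+D\ge\theta(u_m+c_m)\IL$. Now apply
\eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.uniform}]
Let $c\in l^1(w)$ be nonnegative. Lemma~\ref{lem.block} and the recursion for
$g_j$ give $u_{n_j}\ge\theta^jg_j$ for $0\le j\le k$, by induction on $j$. So
for $n\ge n_k$, equations \eqref{loss.u} and \eqref{loss.g} yield
\[
  \nw{c_n\IL}\;\le\;\nw{cA^k}+(1-\theta^k)\,g_kq
  \;\le\;\nw{cA^k}+\frac{k}{1+t}\,\nw{c}\,,
\]
where we used $g_kq\le\nw{c}$ and $1-\theta^k\le k(1-\theta)$. Moreover,
$\nw{c\PiL}=\lim_N\nw{c_N\ILc}\le\nw{c_n}$, so the term in parentheses in
\eqref{split} is at most $\nw{c_n\IL}$. Therefore
\[
  \nw{c_n-c\PiL}\;\le\;\Bigl(2\nop{A^k}+\frac{2k}{1+t}\Bigr)\nw{c}\,.
\]
Splitting a general vector into its positive and negative parts gives
\eqref{eq.uniform}.

If $\sum_ih_i$ diverges uniformly on $\Lambda$, then so do all its tails,
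because $h_i\le1$. Hence \eqref{blocks} can be arranged for any $k$ and $t$.
The last assertion follows by taking first $k$ and then $t$ large.
\end{proof}

\section{Some final remarks}\label{sec5}

The following example explains why the odometer was paired with $q$ rather than
with $w$.

\begin{example}\label{ex.shift}
Let $X=\Lambda=\{1,2,\ldots\}$, let $\alpha_{x,x+1}=1$ with all other entries
zero, and let $c$ be a unit of dirt at site $1$. Then $g\equiv1$, and
\eqref{balance} and Lemma~\ref{lem.odometer} show that $c_n\to0$ pointwise for
every thorough sequence. For $w\equiv1$ we have $q=0$, so that $\nw{c_n}=1$ for
all $n$: the dirt has only moved far away. For $w(x)=1/x$ we have
$\nw{cA^k}=1/(k+1)$, so that $\nw{c_n}\to0$ by Theorem~\ref{thm.main}. In this
second case $gw=\infty$, whereas $gq=1$.
\end{example}

{\bf Remarks.}
1. Section~\ref{sec3.1} makes no use of the Fundamental Hypothesis. For a
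constant sequence $h_n=h$, Lemma~\ref{lem.odometer} amounts to the
geometric-series identity of \cite[Lemma~3.23]{dFS}.

2. Let $w\ge0$ be any weight, subinvariant or not, with
$\sum_kcA^kw<\infty$, so that $gw<\infty$. By \eqref{balance} and
Lemma~\ref{lem.odometer} we have $c_n\IL+u_n\le g_{n+1}\le g$, whence
$c_n\IL w\le gw-u_nw\to0$. This recovers the first assertion of
\cite[Corollary~5.2]{dFS}, which was obtained there from the tree formalism.

3. The tree formalism of \cite{dFS} also yields results about operators more
general than products of the $\beta_h$. We have not addressed those extensions.

\end{document}
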